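\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\qh}[1]{{}_{#1}^{}\M_{#1}^{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\can}{\mathfrak{can}}
\newcommand{\co}{{\mathrm{co}B}}
\newcommand{\hA}{{\widehat{A}}}
\newcommand{\tA}{{\widetilde{A}}}
\newcommand{\hN}{{\widehat{N}}}

\title{Antipodes, preantipodes and one half of the Frobenius property}
\author{Claude}
\date{Autonomous unpublished manuscript}

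\begin{document}

\begin{abstract}
A quasi-bialgebra is known to admit a preantipode exactly when the canonical map $\sigma$ between the two adjoints of the free quasi-Hopf bimodule functor is invertible. We show that the surjectivity of one component of $\sigma$ and the injectivity of another one suffice. For finite quasi-bialgebras, and for wide classes of infinite-dimensional bialgebras, the exactness of the right adjoint suffices. A weakly finite bialgebra is a Hopf algebra as soon as this adjoint does not vanish on one explicit object.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Structure Theorem for Hopf modules singles out Hopf algebras among bialgebras. Its counterpart for a quasi-bialgebra $A$ goes back to Hausser and Nill \cite{HN} and concerns the free quasi-Hopf bimodule functor $\cF=-\otimes A:{}_A\M\to\qh{A}$. After Schauenburg's work in finite dimension \cite{Sch2}, Saracco proved that $\cF$ is an equivalence precisely when $A$ has a preantipode \cite{Sa1}. Now $\cF$ always has a left adjoint $M\mapsto\cl{M}$ and a right adjoint $\cR$, and there is a canonical map $\sigma_M:\cR(M)\to\cl{M}$. The main theorem of \cite{Sa3} states that a preantipode exists as soon as $\cF$ is Frobenius, which means that every $\sigma_M$ is bijective. The analogous problem for one-sided Hopf modules is treated in \cite{Sa2} and, more recently, in \cite{AMS,BFS}. We are not aware of any later weakening of the hypothesis in the two-sided case, and this is our subject.

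It is asked in \cite[Remark 2.11]{Sa3} whether a single component of $\sigma$ detects the Frobenius property. Let $\hA$ and $\tA$ be the cofree quasi-Hopf bimodules on $A$, taken with the trivial and with the regular left action respectively. Our first result answers the question, and shows that only half of the bijectivity is needed on each of these two objects.

\begin{theorem*}[Theorem \ref{thm:A}]
For a quasi-bialgebra $A$ over any commutative ring, these conditions are equivalent:
\begin{enumerate}
\item $A$ admits a preantipode;
\item $\sigma_{\hA\oplus\tA}$ is bijective;
\item $\sigma_\hA$ is surjective and $\sigma_\tA$ is injective.
\end{enumerate}
\end{theorem*}

Bialgebras of dimension two and three show that neither object can be omitted, even if bijectivity is required on the other one.

Next, we stop comparing the two adjoints altogether. If $\cF$ is Frobenius, then $\cR$ is exact. For general adjoint triples the converse is far from true: it fails for restriction from $2\times2$ matrices to triangular ones. In our setting it holds under finiteness assumptions.

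\begin{theorem*}[Theorem \ref{thm:B}]
For a quasi-bialgebra $A$ which is finitely generated and projective over a commutative ring, these conditions are equivalent:
\begin{enumerate}
\item $A$ admits a preantipode;
\item every $\sigma_M$ is injective;
\item every $\sigma_M$ is surjective;
\item $\cR$ is exact, that is, $A\otimes A$ is projective in $\qh{A}$.
\end{enumerate}
\end{theorem*}

For a bialgebra $B$ we can go well beyond finite dimension. Recall that a ring is \emph{weakly finite} if $cd=1$ implies $dc=1$ for square matrices over it. One-sided noetherian algebras, PI algebras and residually finite-dimensional algebras are all weakly finite. Let $Q$ be $B\otimes B$ with the outer actions and the diagonal coaction.

\begin{theorem*}[Theorems \ref{thm:C} and \ref{thm:D}]
Let $B$ be a bialgebra over a field.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the coradical of $B$ generates a weakly finite subalgebra, or that $B$ is pointed, cocommutative, cosemisimple or a sub-bialgebra of a Hopf algebra. Then $B$ is a Hopf algebra if and only if every $\sigma_M$ is surjective, if and only if $\cR$ is exact.
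\item If $B$ is weakly finite, then it is a Hopf algebra if and only if $\cR(Q)\neq0$.
\end{enumerate}
\end{theorem*}

Without any assumption, injectivity of $\sigma$ does not force an antipode (Example \ref{ex:GNT}). We have not been able to decide whether exactness of $\cR$ always does; see Remark \ref{rem:open}.

Several tools are borrowed. Recovering the preantipode from $\sigma_\hA$ is the idea of \cite{Sa3}. Duals of free quasi-Hopf bimodules were exploited in \cite{Sch2}, and our use of the Krull--Schmidt theorem is in the tradition of \cite{NZ}. The map $p$ of Section \ref{sec:bialg} was introduced in \cite{AMS}. Weak finiteness is a familiar substitute for finite dimension in Skryabin's work, for instance \cite{Sk}.

\medskip

Section \ref{sec:prel} collects the background. Sections \ref{sec:two}, \ref{sec:finite} and \ref{sec:bialg} prove the three results above, in this order, and can be read independently.

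\subsection*{Notations and conventions}
We work over a commutative ring $\K$, and $\otimes$ means $\otimes_\K$. We write $\Delta(a)=a_1\otimes a_2$ and $\delta(m)=m_0\otimes m_1$, omitting sums, and $A^+=\ker\varepsilon$. The symbol $\Hom$ always refers to morphisms of quasi-Hopf bimodules.

\section{Preliminaries}\label{sec:prel}

\subsection{Quasi-bialgebras and quasi-Hopf bimodules}
A \emph{quasi-bialgebra} \cite{Dr} is an algebra $A$ with algebra maps $\Delta:A\to A\otimes A$ and $\varepsilon:A\to\K$ and an invertible $\Phi\in A^{\otimes3}$, such that $\varepsilon$ is a counit for $\Delta$, applying $\varepsilon$ to any leg of $\Phi$ gives $1\otimes1$, and
\begin{gather}
\Phi\,(\Delta\otimes A)(\Delta(a))=(A\otimes\Delta)(\Delta(a))\,\Phi, \label{eq:coass}\\
(A\otimes A\otimes\Delta)(\Phi)\,(\Delta\otimes A\otimes A)(\Phi)=(1\otimes\Phi)\,(A\otimes\Delta\otimes A)(\Phi)\,(\Phi\otimes1). \label{eq:pent}
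\end{gather}
We put $\Phi=\Phi^1\otimes\Phi^2\otimes\Phi^3$ and $\Phi^{-1}=\varphi^1\otimes\varphi^2\otimes\varphi^3=\phi^1\otimes\phi^2\otimes\phi^3$. A \emph{preantipode} is a linear map $S:A\to A$ with
\[
S(a_1b)a_2=\varepsilon(a)S(b)=a_1S(ba_2),\qquad \Phi^1S(\Phi^2)\Phi^3=1 .
\]
For a bialgebra, where $\Phi=1\otimes1\otimes1$, this is the same as an antipode.

An object of $\qh{A}$ is a bimodule $M$ with a counital map $\delta:M\to M\otimes A$, bilinear for the diagonal actions, such that
\[
\Phi\cdot(m_{0_0}\otimes m_{0_1}\otimes m_1)=(m_0\otimes m_{1_1}\otimes m_{1_2})\cdot\Phi .
\]
This category is monoidal under $\otimes_A$, with unit $A$ and $\delta(m\otimes_An)=m_0\otimes_An_0\otimes m_1n_1$. If $A$ is flat over $\K$, it is abelian and the forgetful functor to $\K$-modules is exact.

The forgetful functor to bimodules has a right adjoint. It sends $N$ to $N\otimes A$, with the diagonal actions and
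\[
\delta(n\otimes x)=\varphi^1n\Phi^1\otimes\varphi^2x_1\Phi^2\otimes\varphi^3x_2\Phi^3 ,
\]
and a bimodule map $g:M\to N$ corresponds to $(g\otimes A)\circ\delta$. Three instances are needed:
\begin{itemize}
\item $\cF(V)=V\otimes A$, for a left module $V$ with right action given by $\varepsilon$;
\item $\hN=N\otimes A$, for a right module $N$ with left action given by $\varepsilon$;
\item $\tA=A\otimes A$, for the regular bimodule $A$.
\end{itemize}

\subsection{The adjoint triple}
The following facts can be found in \cite[Proposition 3.6]{Sch1} and \cite[\S\S1.3, 2.1]{Sa3}. The functor $\cF$ is fully faithful, and $\cF(V)\otimes_A\cF(W)\cong\cF(V\otimes W)$. Its left adjoint is $\cl{M}=M/MA^+$, with unit
\[
\eta_M:M\to\cl{M}\otimes A,\qquad m\mapsto\cl{m_0}\otimes m_1 .
\]
Its right adjoint is $\cR(M)=\Hom(\cF(A),M)$, where $(a\cdot f)(x\otimes y)=f(xa\otimes y)$. The map
\[
\sigma_M:\cR(M)\to\cl{M},\qquad f\mapsto\cl{f(1\otimes1)}
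\]
is $A$-linear and natural in $M$.

We call $M$ \emph{free} if it is isomorphic to some $\cF(V)$. In that case $\sigma_M$ is bijective. Since $\cF$ is fully faithful and preserves colimits, the class of free objects is closed under direct sums, cokernels and direct summands. It is closed under $\otimes_A$ as well.

\begin{theorem}[{\cite[Theorem 4]{Sa1}, \cite[Theorem 2.9 and \S3.1]{Sa3}}]\label{thm:known}
Each of the following is equivalent to the existence of a preantipode for $A$: every object of $\qh{A}$ is free; $\hA$ is free; $\cF$ is Frobenius; every $\sigma_M$ is bijective.
\end{theorem}

The two halves of the last condition have different formal consequences.

\begin{lemma}\label{lem:halves}
Let $A$ be flat over $\K$.
\begin{enumerate}[label=(\alph*)]
\item If every $\sigma_M$ is surjective, then $\cR$ is exact.
\item If every $\sigma_M$ is injective, then every $\eta_M$ is surjective.
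\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi:M\to\cF(A)$ be an epimorphism. The map $\sigma_{\cF(A)}\circ\cR(\pi)=\cl{\pi}\circ\sigma_M$ is surjective and $\sigma_{\cF(A)}$ is bijective. So $\cR(\pi)$ is surjective, and a preimage of the identity is a section of $\pi$. Hence $\cF(A)$ is projective.

(b) Let $C$ be the cokernel of $\eta_M$. As $\cl{\eta_M}$ is invertible, $\cl{C}=0$, and therefore $\cR(C)=0$. By adjunction, the projection $\cF(\cl{M})\to C$ is zero.
\end{proof}

\section{Preantipodes and two components of $\sigma$}\label{sec:two}

In this section $A$ is an arbitrary quasi-bialgebra over $\K$.

\subsection{The main result}
As $\K$-modules, both $\cl{\hA}$ and $\cl{\tA}$ coincide with
\[
D=(A\otimes A)\big/(A\otimes A)\Delta(A^+),
\]
which is a left $A\otimes A$-module. A bimodule map from $\cF(A)$ to $N$ has the form $x\otimes y\mapsto g(x)y$, where $g:A\to N$ satisfies $g(a_1b)a_2=ag(b)$. Since $\hA$ and $\tA$ are cofree, we may thus identify
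\begin{align*}
\cR(\hA)&=\{g:A\to A\mid g(a_1b)a_2=\varepsilon(a)g(b)\text{ for all }a,b\},\\
\cR(\tA)&=\{g:A\to A\mid g(a_1b)a_2=ag(b)\text{ for all }a,b\}.
\end{align*}
In both cases $\sigma$ is given by $g\mapsto\cl{g(\varphi^1)\varphi^2\otimes\varphi^3}\in D$.

As in \cite[Remark 2.4]{Sa3}, the rule $((x\otimes y)g)(b)=xg(by)$ makes $\cR(\hA)$ an $A\otimes A$-module, and $\sigma_\hA$ is $A\otimes A$-linear. Linearity in $x$ is visible from the formula, and linearity in $y$ is the $A$-linearity of $\sigma$.

The two components are related as follows.

\begin{lemma}\label{lem:j}
The formula $j(g)(b)=\Phi^1b_1\,g(\Phi^2b_2)\Phi^3$ defines a linear map $j:\cR(\hA)\to\cR(\tA)$, and $\sigma_\tA\circ j=\sigma_\hA$.
\end{lemma}

\begin{proof}
For $g\in\cR(\hA)$, relation \eqref{eq:coass} gives
\begin{align*}
j(g)(a_1b)a_2&=\Phi^1a_{1_1}b_1\,g(\Phi^2a_{1_2}b_2)\Phi^3a_2\\
&=a_1\Phi^1b_1\,g(a_{2_1}\Phi^2b_2)a_{2_2}\Phi^3=a\,j(g)(b).
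\end{align*}
Next, rewrite \eqref{eq:pent} as
\[
(\Phi\otimes1)\,(\Delta\otimes A\otimes A)(\Phi^{-1})=(A\otimes\Delta\otimes A)(\Phi^{-1})\,(1\otimes\Phi^{-1})\,(A\otimes A\otimes\Delta)(\Phi)
\]
and apply $w\otimes x\otimes y\otimes z\mapsto\cl{wg(x)y\otimes z}$. The left-hand side becomes $\sigma_\tA(j(g))$. The right-hand side becomes
\begin{align*}
\cl{\phi^1\Phi^1g(\phi^2_1\varphi^1\Phi^2)\phi^2_2\varphi^2\Phi^3_1\otimes\phi^3\varphi^3\Phi^3_2}
&=\cl{\Phi^1g(\varphi^1\Phi^2)\varphi^2\Phi^3_1\otimes\varphi^3\Phi^3_2}\\
&=\cl{g(\varphi^1)\varphi^2\otimes\varphi^3}.
\end{align*}
The first equality uses the defining property of $g$, and the second one the definition of $D$. Both use the counitality of $\Phi^{\pm1}$.
\end{proof}

\begin{lemma}\label{lem:inj}
If $\sigma_\tA$ is injective, then so is $\sigma_\hA$.
\end{lemma}

\begin{proof}
Let $\sigma_\hA(g)=0$. For all $x,y\in A$ we have $\sigma_\hA((x\otimes y)g)=0$, so $j((x\otimes y)g)=0$ by Lemma \ref{lem:j}. Evaluating at $1$, we see that the linear map
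\[
x\otimes y\otimes z\mapsto\Phi^1x\,g(\Phi^2y)\Phi^3z
\]
vanishes on $A^{\otimes3}$. Its value at $\varphi^1\otimes\varphi^2b\otimes\varphi^3$ is $g(b)$.
\end{proof}

\begin{theorem}\label{thm:A}
For a quasi-bialgebra $A$ over $\K$, these conditions are equivalent:
\begin{enumerate}
\item $A$ admits a preantipode;
\item $\sigma_{\hA\oplus\tA}$ is bijective;
\item $\sigma_\hA$ is surjective and $\sigma_\tA$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:known} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds by additivity. Assume (3) and choose $S\in\cR(\hA)$ with $\sigma_\hA(S)=\cl{1\otimes1}$. By definition, $S(a_1b)a_2=\varepsilon(a)S(b)$.

The elements $\Delta(a)S$ and $\varepsilon(a)S$ of $\cR(\hA)$ have the same image in $D$. By Lemma \ref{lem:inj} they are equal, that is, $a_1S(ba_2)=\varepsilon(a)S(b)$.

Finally, the map $b\mapsto\varepsilon(b)1$ belongs to $\cR(\tA)$ and $\sigma_\tA$ sends it to $\cl{1\otimes1}$. The same holds for $j(S)$ by Lemma \ref{lem:j}, so the two maps coincide. At $b=1$ this reads $\Phi^1S(\Phi^2)\Phi^3=1$.
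\end{proof}

\subsection{Sharpness}
In the next three examples $\K$ is a field.

\begin{example}\label{ex:two}
Let $A$ be the bialgebra of the monoid $\{1,z\}$ with $z^2=z$. It is not a Hopf algebra. For $x,y$ in the monoid, $\cl{x\otimes y}=\cl{xz\otimes yz}=\cl{z\otimes z}$, so $\varepsilon\otimes\varepsilon$ identifies $D$ with $\K$. The condition $g(zb)z=g(b)$ says that $g(1)=g(z)\in\K z$. Hence $\sigma_\hA$ is bijective.
\end{example}

\begin{example}\label{ex:three}
Let $A$ be the bialgebra of the monoid $\{1,z,z'\}$ in which $xy=y$ whenever $y\neq1$. Again $A$ is not a Hopf algebra and $D\cong\K$. For $g\in\cR(\tA)$ we have
\[
zg(b)=g(zb)z\in\K z,\qquad z'g(b)=g(z'b)z'\in\K z' .
\]
This forces $g(b)\in\K1$, and then the same equations give $g(z)=g(1)=g(z')$. Hence $\sigma_\tA$ is bijective.
\end{example}

By Lemma \ref{lem:j}, $\sigma_\tA$ is surjective in Example \ref{ex:two}. By Lemma \ref{lem:inj}, $\sigma_\hA$ is injective in Example \ref{ex:three}. So, among the four injectivity and surjectivity conditions on these two components, a subset implies the existence of a preantipode exactly when it contains the two in Theorem \ref{thm:A}(3).

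\begin{example}\label{ex:GNT}
Green, Nichols and Taft constructed a bialgebra $B$ which is not a Hopf algebra but has an algebra anti-endomorphism $S$ with $b_1S(b_2)=\varepsilon(b)1$. See \cite[Example 21]{GNT}, and \cite{Sa2} for this right-handed form. We claim that every $\sigma_M$ is injective for such a $B$.

Let $f\in\cR(M)$ and $m=f(1\otimes1)$. Then $m$ is coinvariant and $f(x\otimes y)=x_1mS(x_2)y$. The operator $n\mapsto n_0S(n_1)$ on $M$ fixes coinvariants and kills $MB^+$. Thus $\cl{m}=0$ implies $m=0$, and so $f=0$.
\end{example}

\section{Preantipodes and exact functors}\label{sec:finite}

In this section $A$ is finitely generated and projective over $\K$, with linear dual $A^*$. Examples \ref{ex:two} and \ref{ex:three} show that a one-sided condition must be tested on objects other than $\hA$ and $\tA$. We use a projective generator.

\begin{lemma}\label{lem:Pi}
The category $\qh{A}$ is the category of left modules over an algebra $\Pi$ which, as a $\K$-module, is a quotient of $A\otimes A\otimes A^*$. If $\eta_\Pi$ is surjective, then $A$ admits a preantipode.
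\end{lemma}

\begin{proof}
A linear map $\delta:M\to M\otimes A$ amounts to a family of operators $\rho_\lambda(m)=m_0\lambda(m_1)$, depending linearly on $\lambda\in A^*$. The axioms of a quasi-Hopf bimodule become
\[
\rho_\varepsilon(m)=m,\qquad \rho_\lambda(amb)=a_1\rho_{\lambda(a_2-b_2)}(m)b_1,\qquad \rho_\lambda\rho_\mu(m)=\varphi^1\rho_\nu(m)\Phi^1,
\]
where $\nu(x)=\lambda(\varphi^2x_1\Phi^2)\mu(\varphi^3x_2\Phi^3)$. Let $\Pi$ be generated by the algebra $A\otimes A^{\mathrm{op}}$ and the $\K$-module $A^*$, subject to these relations. They show that $\Pi$ is spanned by the products $(a\otimes b)\rho_\lambda$.

For a left $A$-module $V$ we have $\Hom(\Pi,\cF(V))\cong V\otimes A$, naturally in $V$. So $\cl{\Pi}$ represents the functor $V\mapsto V\otimes A$, whence $\cl{\Pi}\cong A\otimes A^*$. If $\eta_\Pi$ is surjective, then so is the composite
\[
A\otimes A\otimes A^*\longrightarrow\Pi\xrightarrow{\ \eta_\Pi\ }A\otimes A^*\otimes A .
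\]
A surjection between isomorphic finitely generated modules over a commutative ring is bijective. Hence $\eta_\Pi$ is bijective and $\Pi$ is a free object. Every object is the cokernel of a morphism between direct sums of copies of $\Pi$, so every object is free and Theorem \ref{thm:known} applies.
\end{proof}

The next lemma is dual to one in \cite[\S2]{Sch2}.

\begin{lemma}\label{lem:dual}
Let $\K$ be a field, $V$ a left $A$-module of finite dimension $d$, and $N=V^*$ the dual right module. There are natural isomorphisms
\begin{align}
\Hom(M\otimes_A\cF(V),M')&\cong\Hom(M,M'\otimes_A\hN), \label{eq:adj}\\
\Hom(\hN\otimes_AM,M')&\cong\Hom(M,\cF(V)\otimes_AM'). \notag
\end{align}
Moreover, $\Pi\otimes_A\cF(V)\cong\Pi^d\cong\hN\otimes_A\Pi$.
\end{lemma}

\begin{proof}
The bimodule $\cF(V)$ is free of rank $d$ as a right module. The pairing
\[
\mathrm{ev}:\hN\otimes_A\cF(V)\to A,\qquad(n\otimes x)\otimes_A(v\otimes y)\mapsto n(v)xy
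\]
identifies $\hN$ with its dual bimodule. The coevaluation sends $1$ to $\sum_i(v_i\otimes1)\otimes_A(v^i\otimes1)$, where $(v_i)$ and $(v^i)$ are dual bases.

The evaluation is colinear because
\[
n(\Phi^1\varphi^1v)\,x_1\Phi^2\varphi^2y_1\otimes x_2\Phi^3\varphi^3y_2=n(v)\Delta(xy).
\]
The coevaluation is colinear because the coaction sends the image of $1$ to
\[
\sum_i(\varphi^1\Phi^1v_i\otimes1)\otimes_A(v^i\otimes\varphi^2\Phi^2)\otimes\varphi^3\Phi^3=\sum_i(v_i\otimes1)\otimes_A(v^i\otimes1)\otimes1 .
\]
So we have a duality in $\qh{A}$, and the two adjunctions follow.

As vector spaces, $M'\otimes_A\hN$ and $\cF(V)\otimes_AM'$ are naturally isomorphic to $(M')^d\cong\Hom(\Pi^d,M')$. The last claim follows by taking $M=\Pi$ and applying the Yoneda lemma.
\end{proof}

\begin{proposition}\label{prop:field}
Let $\K$ be a field. If some non-zero free object of $\qh{A}$ is projective, then $A$ admits a preantipode.
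\end{proposition}

\begin{proof}
The algebra $\Pi$ is finite-dimensional. Decompose it into indecomposable left modules and write $\Pi=\Pi_1\oplus\Pi_2$, where $\Pi_1=\cF(W)$ collects the summands which are free objects and $\Pi_2$ the others. A non-zero projective module has an indecomposable summand occurring in $\Pi$, so the hypothesis gives $W\neq0$.

\emph{Step 1. For every left $A$-module $V$ of finite dimension $d$,}
\begin{equation}\label{eq:reg}
W\otimes V\cong W^d\qquad\text{and}\qquad\Pi_2\otimes_A\cF(V)\cong\Pi_2^d .
\end{equation}
By Lemma \ref{lem:dual}, $\cF(W\otimes V)\cong\Pi_1\otimes_A\cF(V)$ is a summand of $\Pi^d$. All its indecomposable summands are free objects. By the Krull--Schmidt theorem it is isomorphic to a summand of $\Pi_1^d$, and then to all of $\Pi_1^d$, since the dimensions agree. The first isomorphism follows because $\cF$ is fully faithful, and the second one by cancellation.

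\emph{Step 2. The trivial module $\K$ is a quotient of $W$.}
Otherwise $\Hom(\Pi_1,A)=0$, since $A\cong\cF(\K)$, and there is an epimorphism $\Pi_2^k\to A$. Tensoring with $\cF(W)$ and using \eqref{eq:reg}, we obtain an epimorphism from a power of $\Pi_2$ onto $\Pi_1$. It splits, which contradicts the Krull--Schmidt theorem.

\emph{Step 3. The object $A$ of $\qh{A}$ is simple.}
A non-zero subobject is a two-sided ideal $Y$ with $\Delta(Y)\subseteq Y\otimes A$. Since $y=\varepsilon(y_1)y_2$, we have $\varepsilon(Y)\neq0$. Suppose that $Y\neq A$, and take a simple module $V$ with $YV=0$. For a finite-dimensional module $Z$, let $\ell(Z)$ be the sum of the dimensions of the composition factors of $Z$ annihilated by $Y$.

If $YZ=0$, then $Y(Z\otimes V)=0$. In addition, $Y$ annihilates $\K\otimes V$ although it does not annihilate $\K$. Tensoring a composition series of $W$ with $V$ and using Step 2, we get
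\[
\ell(W\otimes V)\geq(\ell(W)+1)\dim V .
\]
This contradicts \eqref{eq:reg}.

\emph{Step 4. The object $\hA$ is a quotient of a power of $\Pi_1$.}
By Steps 2 and 3, the projective cover of the simple object $A$ is a summand of $\Pi_1$. So $\Hom(\Pi_2,A)=0$. Take $V=A^*$, whose dual is the regular right module. By \eqref{eq:adj} and \eqref{eq:reg},
\[
\Hom(\Pi_2,\hA)\cong\Hom(\Pi_2\otimes_A\cF(V),A)=0 .
\]
The claim follows because $\hA$ is a quotient of a power of $\Pi$.

\emph{Step 5. The object $\hA$ is free.}
The object $\hA\otimes_A\Pi_1$ is projective by Lemma \ref{lem:dual}. By Step 4 it is a quotient of a power of the free object $\Pi_1\otimes_A\Pi_1$. Hence it is a summand of this power, and so it is free.

Let $W'$ be the kernel of a surjection $W\to\K$. Then $W'$ is a quotient of $W\otimes W'\cong W^e$, where $e=\dim W'$. So there is an exact sequence $W^e\to W\to\K\to0$. Applying $\hA\otimes_A\cF(-)$ exhibits $\hA$ as the cokernel of a morphism between free objects. Now Theorem \ref{thm:known} provides the preantipode.
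\end{proof}

\begin{theorem}\label{thm:B}
For a quasi-bialgebra $A$ which is finitely generated and projective over $\K$, these conditions are equivalent:
\begin{enumerate}
\item $A$ admits a preantipode;
\item every $\sigma_M$ is injective;
\item every $\sigma_M$ is surjective;
\item $\cR$ is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, (1) implies (2) and (3). Lemmas \ref{lem:halves} and \ref{lem:Pi} give (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4).

Assume (4), and let $\mathfrak m$ be a maximal ideal of $\K$. Quasi-Hopf bimodules over $A/\mathfrak mA$ are the objects of $\qh{A}$ annihilated by $\mathfrak m$, and the functor $\cR$ for $A/\mathfrak mA$ is the restriction of the one for $A$. It is therefore exact. By Proposition \ref{prop:field}, $A/\mathfrak mA$ admits a preantipode.

Let $C$ be the cokernel of $\eta_\Pi$. It is finitely generated over $\K$, and $\cl{C}=0$. The quotient $C/\mathfrak mC$ is a free object over $A/\mathfrak mA$ with $\cl{C/\mathfrak mC}=0$, so it vanishes. As this holds for every $\mathfrak m$, Nakayama's lemma gives $C=0$. Lemma \ref{lem:Pi} now yields (1).
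\end{proof}

\begin{remark}
Over a field, a finite-dimensional quasi-bialgebra for which $\cF$ is an equivalence is a quasi-Hopf algebra \cite[Theorem 3.1]{Sch2}. Thus Proposition \ref{prop:field} gives a dichotomy: either $A$ is a quasi-Hopf algebra, or no non-zero $V\otimes A$ is projective in $\qh{A}$.
\end{remark}

\section{Antipodes and exact functors}\label{sec:bialg}

In this section $B$ is a bialgebra of arbitrary dimension over a field $\K$. Let $Q\in\qh{B}$ be $B\otimes B$ with
\[
a(x\otimes y)b=ax\otimes yb,\qquad\delta(x\otimes y)=x_1\otimes y_1\otimes x_2y_2 .
\]
We identify $\cl{Q}$ with $B$ through $B\otimes\varepsilon$. Then $\eta_Q$ is the Galois map
\[
\can:Q\to\cF(B),\qquad x\otimes y\mapsto x_1\otimes x_2y,
\]
which is well known to be bijective exactly when $B$ is a Hopf algebra.

Let $E=Q^\co$ and let $p:E\to B$ be the restriction of $B\otimes\varepsilon$. This is the map $p_B$ of \cite{AMS}, where it is shown to be injective for right perfect bialgebras. Write $\mu:Q\to B$ for the multiplication. Applying counits to the equation $\delta(z)=z\otimes1$ gives
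\begin{equation}\label{eq:E}
\can(z)=p(z)\otimes1,\qquad\mu(z)=\varepsilon(p(z))1\qquad(z\in E).
\end{equation}

Through $f\mapsto f(-\otimes1)$, we identify $\cR(Q)$ with the space of linear maps $T:B\to E$ such that
\begin{equation}\label{eq:T}
T(a_1b)a_2=aT(b)\qquad(a,b\in B).
\end{equation}
Then $\sigma_Q(T)=p(T(1))$. The image $I$ of $\sigma_Q$ is therefore a left ideal of $B$ contained in $p(E)$.

\subsection{Reduction to the injectivity of $p$}

\begin{lemma}\label{lem:T}
If $\cR$ is exact, there is $T\in\cR(Q)$ with $\mu(T(1))=1$. In particular, $\varepsilon(I)\neq0$.
\end{lemma}

\begin{proof}
Lift $\varepsilon\otimes B:\cF(B)\to B$ along the epimorphism $\mu:Q\to B$ and use \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:right}
Suppose that $\varepsilon(I)\neq0$, and that $p$ is injective or $B$ is cosemisimple. Then there is a linear map $S:B\to B$ with $b_1S(b_2)=\varepsilon(b)1$. Consequently, $\can$ is surjective.
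\end{lemma}

\begin{proof}
The left coaction $\Delta\otimes B$ on $Q$ commutes with $\delta$. So it restricts to $E$, and $p$ is left colinear. Under either hypothesis, $p:E\to p(E)$ has a left colinear section $s$. Extend $(\varepsilon\otimes B)\circ s$ to a linear map $S':B\to B$. Colinearity gives
\begin{equation}\label{eq:s}
s(x)=x_1\otimes S'(x_2)\qquad(x\in p(E)).
\end{equation}
By \eqref{eq:E}, $x_1S'(x_2)=\varepsilon(x)1$ for every $x\in p(E)$.

Choose $t\in I$ with $\varepsilon(t)=1$. For all $b\in B$ we have $bt\in I\subseteq p(E)$, and hence $b_1t_1S'(b_2t_2)=\varepsilon(b)1$. So $S(b)=t_1S'(bt_2)$ is as required. Finally, $\can(x_1\otimes S(x_2)y)=x\otimes y$.
\end{proof}

\begin{proposition}\label{prop:p}
A bialgebra $B$ is a Hopf algebra if and only if $\cR$ is exact and $p$ is injective.
\end{proposition}

\begin{proof}
For a Hopf algebra, $\cR$ is an equivalence and $p$ is injective by \eqref{eq:E}.

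Conversely, Lemmas \ref{lem:T} and \ref{lem:right} show that the identity of $B$ has a right convolution inverse and that $\can$ is surjective. As $\cF(B)$ is projective, $\can$ has a section in $\qh{B}$. The corresponding $T\in\cR(Q)$ satisfies $p(T(1))=1=p(1\otimes1)$, so $T(1)=1\otimes1$. By \eqref{eq:T}, $T(a_1)a_2=a\otimes1$. Thus $(\varepsilon\otimes B)\circ T$ is a left convolution inverse of the identity.
\end{proof}

\subsection{Coinvariants in tensor products}
For a right comodule $U$ with finite basis $(u_j)$, define the matrix $c_U=(c_{ij})$ by $\delta(u_j)=\sum_iu_i\otimes c_{ij}$. We denote transposition by ${}^t$ and use three elementary facts.
\begin{itemize}
\item A scalar matrix $\beta$ represents a colinear map $V\to U$ if and only if $c_U\beta=\beta c_V$.
\item The element $\sum\beta_{jl}u_j\otimes u'_l$ of $U\otimes U'$ is coinvariant if and only if $c_U\beta c_{U'}^t=\beta$.
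\item If $U\subseteq B$ is a right coideal, then $\can$ acts on $U\otimes B$ as left multiplication by $c_U$ on columns.
\end{itemize}

\begin{lemma}\label{lem:block}
Let $U,U'$ be finite-dimensional comodules whose matrices have entries in a weakly finite subalgebra of $B$. Let $0\neq z\in(U\otimes U')^\co$, and let $V\subseteq U$ and $V'\subseteq U'$ be the smallest subspaces with $z\in V\otimes V'$. Then $V$ and $V'$ are subcomodules, and $c_V$ and $c_{V'}^t$ are mutually inverse in suitable bases.
\end{lemma}

\begin{proof}
Choose bases such that $z=\sum_{j\leq r}u_j\otimes u'_j$. Split $c=c_U$ and $d=c_{U'}^t$ into blocks, with $c_{11}$ and $d_{11}$ of size $r\times r$. Coinvariance gives
\[
c_{11}d_{11}=1,\qquad c_{21}d_{11}=0,\qquad c_{11}d_{12}=0 .
\]
By weak finiteness $d_{11}c_{11}=1$. Hence $c_{21}=0$ and $d_{12}=0$, which says that $V$ and $V'$ are subcomodules.
\end{proof}

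For the injectivity of $p$, it is enough to know this conclusion for simple comodules.

\begin{lemma}\label{lem:simple}
Suppose that any two simple comodules $V,V'$ with $(V\otimes V')^\co\neq0$ have bases in which $c_V$ and $c_{V'}^t$ are mutually inverse. Then $p$ is injective.
\end{lemma}

\begin{proof}
Let $z\in E$, and choose finite-dimensional right coideals $U,U'$ with $z\in U\otimes U'$. Let $W\subseteq U$ be maximal among the subcomodules, possibly zero, whose matrix is invertible. We claim that $z\in W\otimes U'$.

If not, then $((U/W)\otimes U')^\co\neq0$. Taking coinvariants is left exact, so $((U/W)\otimes V')^\co\neq0$ for some composition factor $V'$ of $U'$. For the same reason $(V\otimes V')^\co\neq0$ for some composition factor $V$ of $U/W$. Choose bases of $V$ and $V'$ as in the hypothesis. There is $\beta\neq0$ with $c_{U/W}\beta c_{V'}^t=\beta$, that is, $c_{U/W}\beta=\beta c_V$. So the simple comodule $V$ embeds in $U/W$. Its preimage in $U$ has a block triangular matrix with invertible diagonal blocks. This contradicts the maximality of $W$ and proves the claim.

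Since $\can$ is injective on $W\otimes B$, it follows from \eqref{eq:E} that $p(z)=0$ implies $z=0$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm:C}
Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item the subalgebra generated by the coradical of $B$ is weakly finite;
\item $B$ is pointed or cocommutative;
\item $B$ is cosemisimple;
\item $B$ is a sub-bialgebra of a Hopf algebra.
\end{enumerate}
Then $B$ is a Hopf algebra if and only if every $\sigma_M$ is surjective, if and only if $\cR$ is exact.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, Lemma \ref{lem:halves} and Proposition \ref{prop:p}, it suffices to assume that $\cR$ is exact and to prove that $p$ is injective.

(a) The matrices of simple comodules have entries in the coradical, so Lemmas \ref{lem:block} and \ref{lem:simple} apply.

(b) Let $T$ be as in Lemma \ref{lem:T}, and suppose first that $B$ is pointed. By Lemma \ref{lem:simple} we only have to show that $gh=1$ implies $hg=1$ for group-like elements $g,h$. Put $\xi_n=1-h^ng^n$, so that $g^n\xi_n=0$. By \eqref{eq:T},
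\[
g^nT(1)\xi_n=T(g^n)g^n\xi_n=0\qquad\text{for all }n .
\]
Choose a finite-dimensional subspace $U$ with $T(1)\in U\otimes B$. The subspaces $U_n=\{x\in U\mid g^nx=0\}$ form an ascending chain, so $U_n=U_{n+1}$ for some $n$. Then
\[
T(1)\xi_{n+1}\in U_{n+1}\otimes B=U_n\otimes B ,
\]
and so $g^nT(1)\xi_{n+1}=0$. Applying $\mu$, we find $0=g^n\xi_{n+1}=g^n-hg^{n+1}$. Right multiplication by $h^n$ gives $hg=1$.

This argument uses only the existence of $T$, which survives an extension of scalars. A cocommutative bialgebra becomes pointed over the algebraic closure of $\K$. So $p$ is injective over the algebraic closure, and hence over $\K$.

(c) Let $\lambda:B\to\K$ be the projection onto $\K1$ along the other simple subcoalgebras. Then $\lambda(1)=1$ and $\lambda(b_1)b_2=\lambda(b)1$. Let $S$ be as in Lemma \ref{lem:right}.

We first show that the right ideal $J=\{x\in B\mid\lambda(xB)=0\}$ is zero. For $x\in J$ and $y\in B$,
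\[
\lambda(x_1y)x_2=\lambda(x_1y_1)x_2y_2S(y_3)=\lambda(xy_1)S(y_2)=0 .
\]
So $\Delta(J)\subseteq J\otimes B$, and $\varepsilon(x)1=x_1S(x_2)\in J$. As $1\notin J$, we get $\varepsilon(J)=0$, and then $x=\varepsilon(x_1)x_2=0$.

Since $\can$ is surjective and $\cF(B)$ is projective, $1\in I$ and so $p(E)=B$. Let $V\subseteq B$ be a simple right coideal, with basis $(v_j)$ and matrix $(c_{ij})$. By \eqref{eq:s}, $V\otimes B$ contains a non-zero coinvariant element $\sum_jv_j\otimes y^j$. The map
\[
B\to V,\qquad b\mapsto\sum_jv_j\lambda(y^jb)
\]
is colinear, because the multiplication and $\lambda$ are. It is non-zero because $J=0$, hence surjective, and by cosemisimplicity it has a colinear section. Let $b^j$ be the image of $v_j$ under this section. Then $\lambda(y^lb^j)=\delta_{lj}$ and $\Delta(b^j)=\sum_ib^i\otimes c_{ij}$. Therefore
\[
\delta_{lj}1=\lambda(y^lb^j)1=\sum_i\lambda(y^l_1b^i)\,y^l_2\,c_{ij},
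\]
and $c_V$ is left invertible. As $B$ is a direct sum of simple right coideals, $\can$ is injective. By \eqref{eq:E}, so is $p$.

(d) Here $\can$ is the restriction of an injective map, and \eqref{eq:E} applies again.
\end{proof}

When $B$ itself is weakly finite, much less than exactness is needed.

\begin{theorem}\label{thm:D}
A weakly finite bialgebra $B$ is a Hopf algebra if and only if $\cR(Q)\neq0$, that is, if and only if there is a non-zero morphism $\cF(B)\to Q$ in $\qh{B}$.
\end{theorem}

\begin{proof}
For a Hopf algebra, $\can^{-1}$ is such a morphism. Conversely, let $0\neq T\in\cR(Q)$. Replacing $T$ by $T(-b)$ for a suitable $b$, we may assume that $T(1)\neq0$.

For $\lambda\in B^*$, put $\partial_\lambda(x\otimes y)=x\otimes\lambda(y_1)y_2$. This operator on $Q$ is right colinear, so it preserves $E$. It also satisfies $\partial_\lambda(azb)=a\,\partial_{\lambda(-b_1)}(z)\,b_2$. Define
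\[
T_\lambda(b)=\partial_{\lambda(-b_2)}(T(b_1))\in E .
\]
By \eqref{eq:T},
\[
T_\lambda(a_1b)a_2=\partial_{\lambda(-a_2b_2)}\big(T(a_1b_1)\big)a_3=\partial_{\lambda(-b_2)}\big(T(a_1b_1)a_2\big)=aT_\lambda(b).
\]
So $T_\lambda\in\cR(Q)$, and $I$ contains $p(T_\lambda(1))=(B\otimes\lambda)(T(1))$.

As $\lambda$ varies, these elements span the smallest subspace $V$ with $T(1)\in V\otimes B$. By Lemma \ref{lem:block}, $V$ is a non-zero right coideal. Hence $\varepsilon(V)\neq0$, and so $\varepsilon(I)\neq0$.

The map $p$ is injective by Lemmas \ref{lem:block} and \ref{lem:simple}, so Lemma \ref{lem:right} provides $S$ with $b_1S(b_2)=\varepsilon(b)1$. Applying $S$ entrywise to a matrix $c_U$ gives a right inverse of it. By weak finiteness every $c_U$ is invertible. Since $B$ is the union of its finite-dimensional right coideals, $\can$ is bijective.
\end{proof}

\begin{remark}\label{rem:open}
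We do not know whether exactness of $\cR$, or even surjectivity of every $\sigma_M$, implies the existence of a preantipode for all quasi-bialgebras over a field. For bialgebras, Proposition \ref{prop:p} reduces the question to the injectivity of $p$, and a counterexample would have to lie outside all the classes of Theorem \ref{thm:C}. For infinite-dimensional quasi-bialgebras the method of this section is not available, since the coassociativity of $\Delta$ is used to define $Q$.
\end{remark}

\end{document}
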